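\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\D}{\mathcal D}
\newcommand{\HH}{\mathcal H}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\begin{document}

\title[Noncommutative fractional integrals]{An elementary proof of the
weak-type inequality for noncommutative fractional integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\M$ be a finite von Neumann algebra with an increasing filtration of
finite dimensional subalgebras, and let $I^\alpha x=\sum_k\zeta_k^\alpha dx_k$
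be the associated fractional integral of order $0<\alpha<1$. Randrianantoanina
and Wu proved that $I^\alpha$ is of weak type $(1,1/(1-\alpha))$. We give a
short self-contained proof, which yields
\[
\|I^\alpha x\|_{1/(1-\alpha),\infty}\le \frac{192}{1-\alpha}\,\|x\|_1 .
\]
The dependence on $\alpha$ is of the best possible order. The proof needs
neither the $L_p$-boundedness of martingale transforms nor the cotype of
noncommutative $L_p$-spaces. It rests on the observation that a predictable
projection of trace less than $\zeta_k$ annihilates every $k$-th martingale
difference. We also give a short proof of the companion inequality for Hardy
spaces, with constant one.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

Multiplying the $k$-th difference of a dyadic martingale on $[0,1]$ by
$2^{-k\alpha}$ gives a discrete model of the Riesz potential of order
$\alpha\in(0,1)$. This transform maps $L_1$ into $L_{1/(1-\alpha),\infty}$, and
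it maps $L_p$ into $L_q$ when $1<p<q<\infty$ and $1/p-1/q=\alpha$; see Watari
\cite{Wat} and Chao and Ombe \cite{CO}. Stolyarov and Yarcev \cite{SY} treated
irregular atomic filtrations by computing the transform of the indicator of an
atom.

Randrianantoanina and Wu \cite{RW} defined fractional integrals for every
filtration $(\M_k)_{k\ge1}$ of finite dimensional von Neumann algebras. They
replace $2^{-k}$ by the largest number $\zeta_k$ such that
$\zeta_k\|a\|_\infty^2\le\|a\|_2^2$ for all $k$-th martingale differences $a$.
Their main result, \cite[Theorem~2.2]{RW}, says that
$I^\alpha x=\sum_k\zeta_k^\alpha dx_k$ is still of weak type
$(1,1/(1-\alpha))$. To prove it, they combine the Pisier--Xu theorem on
martingale transforms \cite{PX} with the cotype $2$ of $L_p(\M)$, $1<p<2$, to
get an $L_p$-$L_2$ estimate. They turn this into an $L_p$-$L_{p'}$ estimate,
which they apply to the bounded part in the noncommutative Gundy decomposition
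of \cite{PR}. Chen, Randrianantoanina and Xu \cite{CRX} later studied
$I^\alpha$ on Hardy spaces of index less than one, but we know of no other
proof of the weak-type theorem.

The aim of this note is to prove that theorem from first principles. The
numbers $\zeta_k$ need not be monotone or decay geometrically, so one cannot
simply add up estimates for the individual differences. We show that
nevertheless
\begin{equation}\label{key}
\Big\|\sum_{k\le n,\ \zeta_k>t}dx_k\Big\|_\infty\le\frac6t\,\|x\|_1,
\qquad t>0,
\end{equation}
for every positive martingale $x$. The reason is that stopping $x$ at height
$\|x\|_1/t$ removes a projection of trace at most $t$, and this is too small to
affect any difference with $\zeta_k>t$. The theorem then follows by cutting the
coefficients at $t$.

This observation and \eqref{key} are the new ingredients. They replace the
Pisier--Xu theorem, the cotype inequality and both intermediate
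$L_p$-estimates. They also remove the need for a bounded part in Gundy's
decomposition, whose construction takes two successive stopping arguments. We
use one stopping argument and give it in full. It consists of Cuculescu's
projections \cite{Cuc} and a shortened form of a telescoping estimate of
Randrianantoanina \cite{Ran}. Cutting a potential at a variable scale is a
classical device, see Hedberg \cite{Hed}, and \eqref{key} plays the part of the
$L_1$-$L_\infty$ semigroup bound in the work of Varopoulos \cite{Var}.

Section~\ref{prelim} contains the notation and the stopping argument. In
Section~\ref{frac} we prove the weak-type theorem. We then give a separate short
proof of the Hardy space inequality of \cite{RW}.

\section{Preliminaries and notation}\label{prelim}

\subsection{Noncommutative Lorentz spaces}
Let $\M$ be a von Neumann algebra with a faithful normal tracial state $\tau$.
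We write $\|a\|_p=\tau(|a|^p)^{1/p}$, and $\|a\|_\infty$ for the operator norm.
A \emph{density} is a positive operator of trace one. The singular value
function of $a$ is
\[
\mu_t(a)=\inf\big\{s>0:\tau\big(\chi_{(s,\infty)}(|a|)\big)\le t\big\},
\qquad t\ge0.
\]
The Lorentz quasi-norm $\|a\|_{p,r}$ is the quasi-norm of $t^{1/p}\mu_t(a)$ in
$L_r(dt/t)$. In particular, $\|a\|_{p,\infty}=\sup_{t>0}t^{1/p}\mu_t(a)$. We use
the following basic properties \cite{FK}:
\begin{equation}\label{mu}
\begin{gathered}
\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b),\qquad \mu_0(a)=\|a\|_\infty,\qquad
\mu_t(a)\le t^{-1/p}\|a\|_p,\\
\mu_t(aeb)=0\quad\text{if $e$ is a projection with $\tau(e)\le t$.}
\end{gathered}
\end{equation}

\subsection{Noncommutative martingales}
Fix an increasing sequence $(\M_k)_{k\ge1}$ of finite dimensional unital
$*$-subalgebras with weak$^*$ dense union in $\M$. Let $\E_k$ be the trace
preserving conditional expectation onto $\M_k$. We put $\E_0=0$,
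$\M_0=\mathbb C\one$ and $\D_k=\E_k-\E_{k-1}$. The maps $\D_k$ are mutually
orthogonal projections on $L_2(\M)$. They preserve adjoints and satisfy
\[
\|\D_ka\|_1\le2\|a\|_1,\qquad \D_k(uav)=u(\D_ka)v\quad(u,v\in\M_{k-1}).
\]
A martingale is a sequence $x=(x_k)_{k\ge1}$ with $\E_kx_{k+1}=x_k$. Its
differences are $dx_k=\D_kx_k$. We set $\|x\|_p=\sup_k\|x_k\|_p$, and likewise
for Lorentz quasi-norms. An element $x\in\M_n$ is identified with the finite
martingale $x_k=\E_kx$.

The next lemma is essentially known. Compare \cite[Section~3]{Ran} and the
version of Burkholder's decomposition in \cite{PR}.

\begin{lemma}\label{stop}
Let $x\in\M_n$ be a density and let $t>0$. There are projections
$\one=q_0\ge q_1\ge\dots\ge q_n$ with $q_k\in\M_k$, and operators
$g_k,b_k\in\M_k$, such that
\begin{enumerate}[\rm(i)]
\item $q_{k-1}dx_kq_{k-1}=\D_kg_k+\D_kb_k$ for $1\le k\le n$;
\item $\sum_{k=1}^n\|b_k\|_1\le1$ and $\tau(\one-q_n)\le t$;
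\item $\sum_{k=1}^n\|\D_kg_k\|_2^2\le2/t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Start with $q_0=\one$ and $g_0=0$. Given $q_{k-1}$, cut the positive operator
$u_k=q_{k-1}x_kq_{k-1}$ at height $1/t$:
\[
e_k=\chi_{(1/t,\infty)}(u_k),\qquad b_k=e_ku_k,\qquad g_k=u_k-b_k,\qquad
q_k=q_{k-1}-e_k.
\]
Then $e_k\le q_{k-1}$, $e_k\le tb_k$ and $0\le g_k=q_kx_kq_k\le t^{-1}\one$.
Applying $\D_k$ to $u_k=g_k+b_k$ gives (i), and applying $\E_{k-1}$ gives
\begin{equation}\label{rec}
\E_{k-1}g_k=g_{k-1}-\E_{k-1}b_k.
\end{equation}
Thus $\tau(g_k+b_k)=\tau(g_{k-1})$ for $k\ge2$, while $\tau(g_1+b_1)=1$. Hence
\begin{equation}\label{mass}
\tau(g_n)+\sum_{k=1}^n\tau(b_k)=1.
\end{equation}
Since $\one-q_n=\sum_ke_k\le t\sum_kb_k$, this proves (ii). By \eqref{rec},
\[
\|\D_kg_k\|_2^2=\|g_k\|_2^2-\|g_{k-1}-\E_{k-1}b_k\|_2^2
\le\|g_k\|_2^2-\|g_{k-1}\|_2^2+2\tau(g_{k-1}b_k).
\]
The right-hand sides add up to at most
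$t^{-1}\tau(g_n)+2t^{-1}\sum_k\tau(b_k)$, so (iii) follows from \eqref{mass}.
\end{proof}

\section{Noncommutative fractional integrals}\label{frac}

For $k\ge1$, let $\zeta_k$ be the largest number such that
\begin{equation}\label{zeta}
\zeta_k\|a\|_\infty^2\le\|a\|_2^2,\qquad a\in\D_k(\M).
\end{equation}
It is positive because $\D_k(\M)$ is finite dimensional. If $\D_k=0$, the value
of $\zeta_k$ is irrelevant and we take it to be $1$.

\begin{definition}[\cite{RW}]
Let $0<\alpha<1$. The \emph{fractional integral of order $\alpha$} of a
martingale $x$ is the martingale $I^\alpha x$ with terms
$(I^\alpha x)_n=\sum_{k=1}^n\zeta_k^\alpha dx_k$.
\end{definition}

\subsection{Weak-type boundedness and consequences}
Here is the theorem of Randrianantoanina and Wu, with an explicit constant.

\begin{theorem}\label{main}
For every $0<\alpha<1$ and every $L_1$-bounded martingale $x$,
\[
\|I^\alpha x\|_{1/(1-\alpha),\infty}\le\frac{192}{1-\alpha}\,\|x\|_1.
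\]
\end{theorem}

We begin with two consequences of \eqref{zeta}.

\begin{lemma}\label{basic}
Let $k\ge1$.
\begin{enumerate}[\rm(i)]
\item $\|\D_kb\|_2\le\zeta_k^{-1/2}\|b\|_1$ for all $b\in\M$.
\item If $e\in\M_{k-1}$ is a projection with $\tau(e)<\zeta_k$, then $ea=ae=0$
for all $a\in\D_k(\M)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $a=\D_kb$ we have
$\|a\|_2^2=\tau(a^*b)\le\|a\|_\infty\|b\|_1\le\zeta_k^{-1/2}\|a\|_2\|b\|_1$.

(ii) The operator $ea$ belongs to $\D_k(\M)$, so
\[
\zeta_k\|ea\|_\infty^2\le\|ea\|_2^2\le\tau(e)\|ea\|_\infty^2.
\]
This forces $ea=0$. The same applies to $a^*$, which gives $ae=0$.
\end{proof}

We can now prove \eqref{key}. For fixed $n$ and for $t>0$, consider the
orthogonal projection
\[
P_t=\sum_{k\le n,\ \zeta_k>t}\D_k .
\]

\begin{proposition}\label{low}
If $x\in\M_n$ is a density, then $\|P_tx\|_\infty\le6/t$ for all $t>0$.
\end{proposition}

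\begin{proof}
Apply Lemma~\ref{stop} to $x$ and $t$. If $\zeta_k>t$, then
$\tau(\one-q_{k-1})<\zeta_k$, and Lemma~\ref{basic}(ii) shows that
\[
dx_k=q_{k-1}dx_kq_{k-1}=\D_kg_k+\D_kb_k.
\]
Sum over these $k$. By orthogonality and Lemma~\ref{basic}(i),
\[
\|P_tx\|_2\le\Big(\sum_k\|\D_kg_k\|_2^2\Big)^{1/2}+t^{-1/2}\sum_k\|b_k\|_1
\le(\sqrt2+1)\,t^{-1/2}.
\]
The same bound holds for any other density $y\in\M_n$, so
\[
|\tau(yP_tx)|=|\tau((P_ty)(P_tx))|\le(\sqrt2+1)^2/t\le6/t.
\]
Since $P_tx\in\M_n$ is self-adjoint, the supremum of the left-hand side over
$y$ is $\|P_tx\|_\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $(I^\alpha x)_n=I^\alpha(x_n)$, we may assume that $x\in\M_n$. Suppose
first that $x$ is a density. Fix $t>0$ and put $c_k=\min(\zeta_k,t)^\alpha$.
Then
\[
I^\alpha x=A+\sum_{k=1}^nc_k\,dx_k,\qquad\text{where}\quad
A=\alpha\int_t^\infty s^{\alpha-1}P_sx\,ds .
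\]
Proposition~\ref{low} gives
$\|A\|_\infty\le\frac{6\alpha}{1-\alpha}t^{\alpha-1}$. By Lemma~\ref{stop},
$\sum_kc_kdx_k=G+B+R$, where
\[
G=\sum_kc_k\D_kg_k,\qquad B=\sum_kc_k\D_kb_k,\qquad
R=\sum_kc_k(dx_k-q_{k-1}dx_kq_{k-1}).
\]
As $0\le c_k\le t^\alpha$, we have $\|G\|_2\le\sqrt2\,t^{\alpha-1/2}$ and
$\|B\|_1\le2t^\alpha$. Moreover $q_nRq_n=0$, so
$R=(\one-q_n)R+q_nR(\one-q_n)$, and $\mu_{2t}(R)=0$ by \eqref{mu}. Using
\eqref{mu} again,
\[
\mu_{4t}(I^\alpha x)\le\|A\|_\infty+\mu_t(G)+\mu_t(B)
\le\Big(\frac{6\alpha}{1-\alpha}+\sqrt2+2\Big)t^{\alpha-1}
\le\frac{6\,t^{\alpha-1}}{1-\alpha}.
\]

For general $x\in\M_n$, take the positive and negative parts of its real and
imaginary parts. This writes $x$ as a linear combination of four densities,
with coefficients whose moduli sum to at most $2\|x\|_1$. Therefore
$\mu_{16t}(I^\alpha x)\le\frac{12}{1-\alpha}t^{\alpha-1}\|x\|_1$. Multiply by
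$(16t)^{1-\alpha}$ and take the supremum over $t$.
\end{proof}

The strong-type estimates follow by duality and interpolation, in the same way
as in \cite{RW}.

\begin{corollary}[\cite{RW}]
The map $I^\alpha$ is bounded from $L_{1/\alpha,1}(\M)$ into $\M$. If
$1<p<q<\infty$, $1/p-1/q=\alpha$ and $0<r\le\infty$, it is bounded from
$L_{p,r}(\M)$ into $L_{q,r}(\M)$, and hence from $L_p(\M)$ into $L_q(\M)$.
\end{corollary}

\begin{proof}
It suffices to bound $T=I^\alpha\E_n$ uniformly in $n$. By the inequality
$|\tau(ab)|\le\int_0^\infty\mu_t(a)\mu_t(b)\,dt$ of \cite{FK} and
Theorem~\ref{main},
\[
|\tau(xTy)|=|\tau(yTx)|\le\frac{192}{1-\alpha}\,\|x\|_1\|y\|_{1/\alpha,1}.
\]
This gives the first assertion. The second follows from it, from
Theorem~\ref{main}, and from the identity
$[L_{p_0,r_0}(\M),L_{p_1,r_1}(\M)]_{\theta,r}=L_{p,r}(\M)$, valid for
$p_0\ne p_1$, $0<\theta<1$ and $1/p=(1-\theta)/p_0+\theta/p_1$; see
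\cite[Theorem~5.3.1]{BL} and \cite[Corollary~2.2]{PX3}.
\end{proof}

The factor $(1-\alpha)^{-1}$ in Theorem~\ref{main} is needed already for
classical martingales.

\begin{example}
For the dyadic filtration of $L_\infty[0,1]$, \eqref{zeta} gives $\zeta_1=1/2$
and $\zeta_k=2^{1-k}$ for $k\ge2$. Let $J=[0,2^{-n})$ and $x=2^n\chi_J$, so that
$\|x\|_1=1$. On $J$ we have $dx_k=\zeta_k^{-1}$ for $k\le n$, and hence
$I^\alpha x\ge n$. Taking $n=\lceil1/(1-\alpha)\rceil$, we get
\[
\|I^\alpha x\|_{1/(1-\alpha),\infty}\ge n2^{-n(1-\alpha)}
\ge\frac1{4(1-\alpha)}.
\]
\end{example}

\subsection{Fractional integrals and Hardy spaces}
For $1\le p<\infty$, the spaces $\HH_p^c$ and $\HH_p^r$ of \cite{PX} are the
completions of the finite martingales under the norms
\[
\|x\|_{\HH_p^c}=\Big\|\Big(\sum_k|dx_k|^2\Big)^{1/2}\Big\|_p,\qquad
\|x\|_{\HH_p^r}=\|x^*\|_{\HH_p^c}.
\]
For $p<2$, $\HH_p$ is their sum, normed by
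$\inf\{\|y\|_{\HH_p^c}+\|z\|_{\HH_p^r}:x=y+z\}$. For $p\ge2$ it is their
intersection, with the maximum of the two norms.

With constants depending on $\alpha$, the next result is
\cite[Theorem~2.11 and Corollary~2.15]{RW}. The proof there uses the
noncommutative Khintchine inequalities, type and cotype, and an induction on the
size of $\alpha$. We use instead the L\"owner--Heinz inequality: if
$0\le a\le b$ and $0<\alpha<1$, then $a^\alpha\le b^\alpha$.

\begin{theorem}\label{hardy}
Let $0<\alpha<1$ and $p=1/(1-\alpha)$. Then $I^\alpha$ is a contraction from
$\HH_1^c$ into $\HH_p^c$, from $\HH_1^r$ into $\HH_p^r$, and from $\HH_1$ into
$\HH_p$.
\end{theorem}

\begin{proof}
By density it suffices to consider $x\in\M_n$. In $\M_n\otimes\mathbb M_n$,
equipped with the trace $\tau\otimes\mathrm{Tr}$, put
\[
X=\sum_kdx_k\otimes e_{k1},\qquad Z=\sum_k\zeta_k\one\otimes e_{kk}.
\]
Then $\|x\|_{\HH_1^c}=\|X\|_1$ and $\|I^\alpha x\|_{\HH_p^c}=\|Z^\alpha X\|_p$.
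Writing $\theta_k=\|dx_k\|_1$, we have
\begin{equation}\label{two}
\zeta_k\|dx_k\|_\infty\le\theta_k,\qquad
\Big(\sum_k\theta_k^2\Big)^{1/2}\le\|x\|_{\HH_1^c}.
\end{equation}
The first inequality combines \eqref{zeta} and Lemma~\ref{basic}(i). The second
is known, see \cite[Lemma~2.2]{CRX}. To check it, take polar decompositions
$dx_k=v_k|dx_k|$ and let $V=\sum_k\theta_kv_k\otimes e_{k1}$. Then
$\|V\|_\infty^2\le\sum_k\theta_k^2=(\tau\otimes\mathrm{Tr})(V^*X)
\le\|V\|_\infty\|X\|_1$.

Normalize so that $\|X\|_1=1$. By \eqref{two}, $\|ZX\|_\infty\le1$, that is,
$|X^*|^2\le Z^{-2}$. Hence $|X^*|^{2\alpha}\le Z^{-2\alpha}$, that is,
$\|Z^\alpha|X^*|^\alpha\|_\infty\le1$. Therefore
\[
\|Z^\alpha X\|_p=\big\|Z^\alpha|X^*|\big\|_p
\le\big\||X^*|^{1-\alpha}\big\|_p=1.
\]
This proves the column case. The row case follows by taking adjoints, and the
two together give the last assertion when $p<2$.

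Let $p\ge2$. By \eqref{two},
$\|dx_k\|_p\le\|dx_k\|_1^{1-\alpha}\|dx_k\|_\infty^\alpha
\le\zeta_k^{-\alpha}\theta_k$. The triangle inequality in $L_{p/2}(\M)$ gives
\[
\|I^\alpha x\|_{\HH_p}^2\le\sum_k\zeta_k^{2\alpha}\|dx_k\|_p^2
\le\sum_k\|dx_k\|_1^2\le\|x\|_{\HH_1}^2.
\]
The last step holds because, by \eqref{two}, the norm
$(\sum_k\|dx_k\|_1^2)^{1/2}$ is dominated by both the column and the row norm.
\end{proof}

\end{document}
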